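\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}

\def\R{\mathbb R}
\def\eps{\varepsilon}

\title[Conservation laws of the Kirchhoff-Pokhozhaev equation]
{A short proof of the conservation laws of the Kirchhoff-Pokhozhaev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 35L65, 35L72; Secondary: 35L15}
\keywords{Kirchhoff equation, conservation laws, generating function.}

\begin{abstract}
Boiti and Manfrin discovered that the equation
$$
u_{tt}-\Big(a\int_{\R^n}|\nabla u|^2dx+b\Big)^{-2}\Delta u=0
$$
has a conserved functional of every order. We give a short proof of their theorem, under its original hypotheses. The computation behind Pokhozhaev's second-order law remains valid for $(1-\eps\Delta)^{-1/2}u$, and the higher laws are the Taylor coefficients in $\eps$ of the result.
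\end{abstract}

\maketitle

\section{Introduction and results}

This note concerns the Kirchhoff-Pokhozhaev equation
\begin{equation}\label{KP}
u_{tt}-\frac{\Delta u}{\big(a\|\nabla u\|^2+b\big)^2}=0
\quad\text{in}\quad \R^n\times[0,T),
\end{equation}
in which $a\neq0$ and $b$ are real constants, $T>0$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. We deal with real solutions such that, for some integer $k\ge2$,
\begin{equation}\label{reg}
u\in C^j([0,T);H^{k-j}(\R^n))\qquad(j=0,1)
\end{equation}
and
\begin{equation}\label{q}
q:=a\|\nabla u\|^2+b\neq0\quad\text{for}\quad t\in[0,T).
\end{equation}
A prime denotes a time derivative. We write $\nabla^{2i}=\Delta^i$, $\nabla^{2i+1}=\nabla\Delta^i$ and
$$
s_i:=\int_{\R^n}\nabla^iu\cdot\nabla^iu_t\,dx\qquad(1\le i\le k-1),
$$
so that $q'=2as_1$.

The first conservation law beyond the energy is due to Pokhozhaev \cite{P1}, \cite{P2}, who found that
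\begin{equation}\label{I2}
I_2(u):=q\|\nabla u_t\|^2+\frac{\|\Delta u\|^2}{q}-as_1^2
\end{equation}
does not depend on time; a direct proof is given in \cite{BM1}. Boiti and Manfrin obtained a law of the third order in \cite{BM2}, and then laws of all orders in \cite{BM3}. Their statement uses the following notion.

\begin{Def}[\cite{BM3}]\label{order}
For an integer $l\ge2$, a functional has order $\le l$ if it is a polynomial in $q^{-1},q,q',\dots,q^{(2l-2)}$, in $\|\nabla^iu\|^2$ with $1\le i\le l$, and in $\|\nabla^iu_t\|^2$ and $s_i$ with $1\le i\le l-1$.
\end{Def}

Our purpose is to give a simpler proof of \cite[Theorem 1.3]{BM3}. We obtain it with an explicit lower-order term:

\begin{Th}\label{T1}
For an integer $k\ge3$, let $J_k$ be the functional of order $\le k-1$ given by
\begin{equation}\label{Jk}
J_k(u):=a\sum_{i=2}^{k-1}\|\nabla^iu\|^2\,\|\nabla^{k-i}u_t\|^2-a\sum_{i=2}^{k-2}s_i\,s_{k-i},
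\end{equation}
the last sum being empty if $k=3$. Then, for every solution $u$ of \eqref{KP} satisfying \eqref{reg} and \eqref{q}, the quantity
\begin{equation}\label{Ik}
I_k(u):=q\|\nabla^{k-1}u_t\|^2+\frac{\|\nabla^ku\|^2}{q}
-q'\int_{\R^n}\nabla^{k-1}u\cdot\nabla^{k-1}u_t\,dx+J_k(u)
\end{equation}
is independent of $t\in[0,T)$.
\end{Th}

In \cite{BM3} a suitable $J_k$ is built by solving a chain of differential systems and showing that every primitive which arises is a polynomial in $q$ and its derivatives. The explicit choice \eqref{Jk} was found, for normalized $a$ and $b$, by Campos, Killip and Vi\c{s}an \cite{CKV} and by Bambusi, Haus, Marrocco and Procesi \cite{BHMP1}. Its conservation is proved by an induction in \cite[Section 2]{BHMP1}, and by means of a Lax pair in \cite{BHMP2}.

The shortest earlier argument we know is that of \cite[Proposition 3.1]{CKV}. There the formula for $I_k$ is written down in advance and differentiated term by term along a smooth solution, and the resulting sums cancel after changes of index. This computation involves $\int\nabla^ku\cdot\nabla^ku_t\,dx$, which need not exist under \eqref{reg}, so an approximation argument must be added to reach Theorem~\ref{T1}. In \cite{BHMP1} this step rests on density and persistence of regularity; the well-posedness theory of \cite{CKV} can serve the same purpose.

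The proof below never differentiates $I_k$. Its only computation is the one for \eqref{I2}, applied to $v=(1-\eps\Delta)^{-1/2}u$ in place of $u$. The smoothing changes $a\|\nabla u\|^2+b$ by a constant multiple of $\|\Delta v\|^2$. This is harmless, because the two functions meet in a Wronskian, where such a multiple drops out. Thus one identity, which involves neither $k$ nor any sum, gives a conserved quantity $F_\eps$ for each $\eps>0$ (Section~\ref{smooth}). Expanding $F_\eps$ at a fixed time then produces the formula for $I_k$ together with its conservation, and \eqref{reg} is just what the expansion needs (Section~\ref{concl}). We use no result on the Cauchy problem and no condition on the signs of $a$, $b$ and $q$; in particular $b=0$ is allowed.

The functional $F_\eps$ itself is not new. For $b=1$ and $a=\pm1$, the generating function of \cite[Theorem 1.1]{CKV} is $I_\pm(\eps)=I_\pm(0)-\eps F_\eps$, and it is pointed out there that the polynomial laws can be read from its expansion. In \cite{CKV} and \cite{BHMP1} this function is obtained by summing the $I_k$. Its conservation is derived from a lengthy Poisson bracket computation in \cite[Proposition 3.2]{CKV}, while in \cite{BHMP2} it is identified with a perturbation determinant of the Lax operator. Similar generating functions, built from resolvents, are classical for the Neumann system and the geodesic flow on quadrics \cite{Mo}. Our contribution is the direct proof that $F_\eps$ is conserved, as Pokhozhaev's law for $v$, which allows everything else to be deduced from it.

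\section{Pokhozhaev's law for the smoothed solution}\label{smooth}

In this section $u$ is a solution of \eqref{KP} which satisfies \eqref{q}, and \eqref{reg} is needed only with $k=2$. Let $w(\xi,t)$ be the unitary Fourier transform of $u$ in $x$. For a fixed $\eps>0$ we put
$$
v:=(1-\eps\Delta)^{-1/2}u,\qquad\text{that is,}\qquad
\hat v=(1+\eps|\xi|^2)^{-1/2}\,w .
$$
This multiplier gains one derivative and commutes with $\partial_t$ and $\Delta$. Since $q$ is a continuous, nonvanishing function of $t$ alone, it follows that
\begin{equation}\label{eqv}
v_{tt}=\frac{\Delta v}{q^2},\qquad v\in C^j([0,T);H^{3-j}(\R^n))\quad(j=0,1,2),
\end{equation}
the case $j=2$ being a consequence of the equation. Here $q$ is still the function \eqref{q} attached to $u$, so it does not depend on $\eps$.

\begin{Def}
With
$$
p:=a\|\nabla v\|^2+b,\qquad h:=\|\nabla v_t\|^2,\qquad r:=\|\Delta v\|^2,\qquad
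s:=\int_{\R^n}\nabla v\cdot\nabla v_t\,dx,
$$
we set, in analogy with \eqref{I2},
\begin{equation}\label{F}
F_\eps(t):=p\,h+\frac rq-a\,s^2 .
\end{equation}
\end{Def}

\begin{Prop}\label{key}
For every $\eps>0$, the function $F_\eps$ is constant in $[0,T)$.
\end{Prop}

\begin{proof}
Plancherel's theorem gives $\|\nabla u\|^2=\|\nabla v\|^2+\eps\|\Delta v\|^2$, that is,
\begin{equation}\label{shift}
q=p+a\eps\,r .
\end{equation}
By \eqref{eqv} the functions $p,h,r,s$ are of class $C^1$ and, integrating by parts in $x$,
$$
p'=2as,\qquad h'=-\frac{r'}{q^2},\qquad s'=h-\frac r{q^2}.
$$
Consequently
$$
(p\,h-a\,s^2)'=p'(h-s')+p\,h'
=\frac{p'r-p\,r'}{q^2}
=\frac{q'r-q\,r'}{q^2}
=-\Big(\frac rq\Big)',
$$
where the third equality holds by \eqref{shift}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{concl}

We fix $t\in[0,T)$ and expand $F_\eps(t)$ as $\eps\to0^+$. If $(1+|\xi|^{2k-2})f\in L^1(\R^n)$, the finite geometric series gives
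\begin{equation}\label{geom}
\int_{\R^n}\frac{|\xi|^2f}{1+\eps|\xi|^2}\,d\xi
=\sum_{i=1}^{k-1}(-\eps)^{i-1}\int_{\R^n}|\xi|^{2i}f\,d\xi+o(\eps^{k-2}).
\end{equation}
Indeed, the modulus of the remainder is at most
$$
\eps^{k-2}\int_{\R^n}\frac{\eps|\xi|^2}{1+\eps|\xi|^2}\,|\xi|^{2k-2}|f|\,d\xi ,
$$
and this integral tends to zero by dominated convergence.

By \eqref{reg} we may take for $f$ each of $|w|^2$, $|w_t|^2$, $|\xi|^2|w|^2$ and $\Re(\overline w\,w_t)$. Hence, by Plancherel's theorem and up to errors $o(\eps^{k-2})$,
\begin{align*}
p&=b+a\sum_{i=1}^{k-1}(-\eps)^{i-1}\|\nabla^iu\|^2, &
h&=\sum_{i=1}^{k-1}(-\eps)^{i-1}\|\nabla^iu_t\|^2,\\
r&=\sum_{i=1}^{k-1}(-\eps)^{i-1}\|\nabla^{i+1}u\|^2, &
s&=\sum_{i=1}^{k-1}(-\eps)^{i-1}s_i .
\end{align*}
Substituting in \eqref{F}, we see that $F_\eps(t)$ is a polynomial in $\eps$ of degree $\le k-2$ plus $o(\eps^{k-2})$, and that the coefficient of $(-\eps)^{k-2}$ is
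\begin{equation}\label{coef}
b\,\|\nabla^{k-1}u_t\|^2+\frac{\|\nabla^ku\|^2}{q}
+a\sum_{i=1}^{k-1}\|\nabla^iu\|^2\,\|\nabla^{k-i}u_t\|^2
-a\sum_{i=1}^{k-1}s_i\,s_{k-i}.
\end{equation}
The coefficients of such an expansion are unique, and $F_\eps(t)=F_\eps(0)$ for all $\eps>0$ by Proposition~\ref{key}. Therefore \eqref{coef} has the same value at time $t$ as at time $0$.

Finally, \eqref{coef} equals $I_k(u)$. The term $i=1$ of the first sum combines with $b\|\nabla^{k-1}u_t\|^2$ to give $q\|\nabla^{k-1}u_t\|^2$. The terms $i=1$ and $i=k-1$ of the second sum, which are distinct because $k\ge3$, contribute $-2as_1s_{k-1}=-q's_{k-1}$. The remaining terms form $J_k(u)$. They contain only $\|\nabla^iu\|^2$ with $2\le i\le k-1$, and $\|\nabla^iu_t\|^2$, $s_i$ with $1\le i\le k-2$, so $J_k$ has order $\le k-1$ according to Definition~\ref{order}. \qed

\begin{Rem}
The argument also applies to $k=2$, when \eqref{coef} is Pokhozhaev's functional \eqref{I2}. Moreover, $-\Delta$ may be replaced by any nonnegative self-adjoint operator $A$ on a real Hilbert space, as in \cite{CKV}; the Dirichlet Laplacian is an example. One reads $A^{i/2}$ for $\nabla^i$ and $D(A^{j/2})$ for $H^j$, and uses the spectral theorem instead of the Fourier transform.
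\end{Rem}

\end{document}
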